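# The concordance genus and 4-ball genus of highly solvable knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livingston found algebraically slice knots with 4-ball genus one and any prescribed concordance genus. We show that this gap persists arbitrarily deep in the solvable and bipolar filtrations, and that the 4-ball genus can be prescribed as well. For all $n$, all $a\ge1$ and all $c\ge b\ge 2a-1$, some $n$-solvable, $n$-bipolar knot has 4-ball genus $a$, concordance genus $b$ and genus $c$, both smoothly and topologically. This answers a question of Cha. The examples have positive stable 4-genus. Among algebraically slice knots, every triple $1\le a\le b\le c$ occurs.

## 1 Introduction and basic results

The 4-ball genus, concordance genus and Seifert genus of a knot satisfy $g_4\le g_c\le g$. Here $g_c(K)$ is the least genus of a knot concordant to $K$. Casson and Nakanishi used the Alexander polynomial to separate $g_4$ from $g_c$. Livingston [L1] describes their work and goes further with Casson–Gordon invariants: for every $N\ge1$ he constructs an algebraically slice knot with $g_4=1$ and $g_c=g=N$.

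Hom [H] and Wang [W] later found large gaps in the smooth category among topologically slice knots. Our lower bounds hold in the locally flat category, where those knots are trivial.

### Solvable and bipolar knots

Let $\mathcal F_n$ be the group of $n$-solvable knots of Cochran, Orr and Teichner [COT1]. Let $\mathcal B_n$ be the group of $n$-bipolar knots of Cochran, Harvey and Horn [CHH], that is, knots which are both $n$-positive and $n$-negative. Knots in $\mathcal F_1$ are algebraically slice, and Casson–Gordon obstructions vanish on $\mathcal F_2$.

Livingston [L2] suggested that the methods of [COT1] should detect concordance genus where Casson–Gordon invariants fail. Kim and Kim [KK] found such knots with $g_c>1$. Primary decomposition [CHL3, KKK] restricts the Alexander polynomials in a concordance class at any depth. It therefore bears on $g_c$, but it does not distinguish between positive values of $g_4$.

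Much less is known about $g_4$. Gilmer [G] showed that it is unbounded on algebraically slice knots, and Cha [C1] that it is unbounded on $\mathcal F_1$. Cha asked whether every topological 4-ball genus occurs in every $\mathcal F_n$ [C1, Remark 5.6]. Cha, Miller and Powell [CMP] proved unboundedness on $\mathcal F_2\cap\mathcal B_2$ and conjectured it for all $\mathcal F_n$. We know of no earlier knot in $\mathcal F_3$ shown to have topological 4-ball genus greater than one.

Our main result is the following, in which $mK$ is the connected sum of $m$ copies of $K$.

**Theorem 1.1.** *For every $n$ and all integers $a\ge1$ and $c\ge b\ge 2a-1$, there is a knot $K\in\mathcal F_n\cap\mathcal B_n$ with*
$$g_4(K)=a,\qquad g_c(K)=b,\qquad g(K)=c.$$
*Given $\epsilon>0$, it can be chosen so that $g_4(mK)\ge(a-\frac12-\epsilon)m$ and $g_c(mK)\ge(b-\epsilon)m$ for all $m\ge1$.*

Livingston's theorem is contained in the case $a=n=1$. At that depth we can remove the restriction on $b$.

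**Theorem 1.2.** *For all integers $1\le a\le b\le c$ there is a knot $K\in\mathcal F_1$ with $g_4(K)=a$, $g_c(K)=b$ and $g(K)=c$.*

We have not been able to remove the restriction for $n\ge2$; see Section 6.

Theorem 1.1 comes from a statement about arbitrary knots. Write $A(R)$ for the rational Alexander module of $R$, and $\nu(H)$ for the least number of generators of a module $H$. An *infection link* for $R$ is an unlink $\eta\subset S^3-R$ whose components have linking number zero with $R$. The satellite $R(\eta,J)$ is formed by replacing a neighborhood of each component with the exterior $E(J)$, so that the meridian of $J$ becomes the longitude of that component.

**Theorem 1.3.** *Let $\eta$ be an infection link for $R$ whose components generate $A(R)$. For every $n\ge2$ and $\epsilon>0$ there is a knot $J\in\mathcal F_{n-1}\cap\mathcal B_{n-1}$ such that $K=R(\eta,J)$ satisfies, for all $m\ge1$,*
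$$g_4(mK)\ge m\left(\tfrac12\nu(A(R))-\epsilon\right),\qquad g_c(mK)\ge m\left(\tfrac12\deg\Delta_R-\epsilon\right).$$

Several parts of the proof are borrowed. Iterated satellites come from [CHL2]. Overwhelming the Cheeger–Gromov bound with a companion of large signature is an idea of Cochran and Teichner [CT]. Comparing the number of generators of a module with the genus of a surface is the method of [G, C1, CMP].

The obstacle, identified in [CMP], is that no such comparison was available over the noncommutative rings that arise at higher depth. We make it over a noncommutative discrete valuation ring, where the number of generators is bounded below by a Betti number of a finite cover. Companions with cyclotomic Alexander modules make this Betti number large, provided their meridians have the right order in the cover. We then show that curves which survive over the valuation ring have that order in a new finite cover, so the argument can be repeated.

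### References and conventions

The invariants $g_4$ and $g_c$ are taken in the locally flat category, with [FQ] as the foundational reference. Our upper bounds come from smooth constructions, so the theorems also hold smoothly. We write $M(K)$ for 0-surgery on $K$, $\Lambda$ for $\mathbb Q[t^{\pm1}]$, and $G^{(k)}$ for the derived series of a group. PTFA means poly-(torsion-free abelian). The rational group ring of a PTFA group is an Ore domain [COT1, §2], so its modules have a rank.

## 2 Algebraic bounds on the genera

### 2.1 A duality inequality

**Lemma 2.1.** *Let $\mathcal O$ be a domain with involution in which every one-sided ideal is principal. Let $V$ be a compact connected oriented 4-manifold, with a homomorphism of rings with involution $\mathbb Z[\pi_1V]\to\mathcal O$. Let $I$ be the image of $H_1(\partial V;\mathcal O)$ in $H_1(V;\mathcal O)$, and let $r$ be the rank of $H_2(V;\mathcal O)$. Then*
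$$\nu(H_1(\partial V;\mathcal O))\le 2\nu(I)+r.$$
*If $\mathcal O=\mathbb F[t^{\pm1}]$ for a field $\mathbb F$, $r=0$ and $I$ is torsion, then $\dim_{\mathbb F}H_1(\partial V;\mathcal O)\le2\dim_{\mathbb F}I$.*

*Proof.* By duality, the kernel $Z$ of $H_1(\partial V)\to H_1(V)$ is conjugate-isomorphic to the image of $H^2(V)\to H^2(\partial V)$. There is a natural exact sequence
$$0\to\operatorname{Ext}^1(H_1(V),\mathcal O)\to H^2(V)\to\operatorname{Hom}(H_2(V),\mathcal O)\to0,$$
whose last term is free of rank $r$. On the first term, restriction to $\partial V$ factors through $\operatorname{Ext}^1(I,\mathcal O)$, which is generated by $\nu(I)$ elements. Over $\mathcal O$, passing to a submodule does not increase $\nu$. Hence $\nu(Z)\le\nu(I)+r$, which gives the first claim.

In the second case $Z$ is a subquotient of $\operatorname{Ext}^1(I,\mathcal O)$, up to conjugation, and this module has the same dimension as $I$. ∎

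### 2.2 Fillings

An *$h$-filling* of $K$ is a compact connected oriented topological 4-manifold $W$ such that $\partial W=M(K)$, the map $H_1(M(K);\mathbb Z)\to H_1(W;\mathbb Z)$ is an isomorphism, and $b_2(W)=2h$. Duality shows that $H_2(W;\mathbb Z)$ is free, so $\dim H_2(W;\mathbb F)=2h$ for every field $\mathbb F$.

A genus $h$ surface $F\subset B^4$ bounded by $K$ determines an $h$-filling: glue the product of a handlebody and a circle to the exterior of $F$ along $F\times S^1$ [C1, §5]. Its fundamental group is a quotient of $\pi_1(B^4-F)$.

**Theorem 2.2.** *Fix a field $\mathbb F$ and put $A=H_1(M(K);\mathbb F[t^{\pm1}])$. For a filling $W$, let $I(W)$ be the image of $A$ in $H_1(W;\mathbb F[t^{\pm1}])$.*

1. *For $h=g_4(K)$, some $h$-filling satisfies $\nu(A)\le2\nu(I(W))+2h$.*
2. *For $h=g_c(K)$, some $h$-filling satisfies $\dim A\le2\dim I(W)+2h$.*

*Proof.* The rank of $H_2(W;\mathbb F[t^{\pm1}])$ is at most $\dim H_2(W;\mathbb F)=2h$, so (1) follows from Lemma 2.1.

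For (2), let $K'$ be a genus $h$ knot concordant to $K$. Its Alexander module $A'$ over $\mathbb F$ has dimension at most $2h$. Surgery along the concordance gives a homology cobordism $V$ from $M(K)$ to $M(K')$, and $H_*(V;\mathbb F[t^{\pm1}])$ is torsion. A pushed-in Seifert surface gives an $h$-filling $W'$ of $K'$ with $\pi_1W'=\mathbb Z$.

Then $W=V\cup W'$ is an $h$-filling of $K$. By Mayer–Vietoris, $H_1(W;\mathbb F[t^{\pm1}])$ is the quotient of $H_1(V;\mathbb F[t^{\pm1}])$ by the image of $A'$. Lemma 2.1, applied to $V$, yields
$$\dim A+\dim A'\le2(\dim I(W)+\dim A'),$$
and (2) follows. ∎

It thus suffices to construct knots for which $I(W)$ is always small.

## 3 Von Neumann $\rho$-invariants

### 3.1 Basic theorems

For a closed oriented 3-manifold $M$ and a homomorphism $\phi\colon\pi_1M\to\Gamma$, let $\rho(M,\phi)$ be the Cheeger–Gromov invariant. If $\phi$ extends over a 4-manifold bounded by $M$, then $\rho(M,\phi)$ is the difference between the $L^2$-signature and the ordinary signature of that manifold [COT1, §5].

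Cha [C3, Theorem 1.9] bounds $|\rho(M(K),\phi)|$ by a universal multiple of the crossing number of $K$. This has the following consequence.

**Theorem 3.1.** *For every knot $K$ there is a constant $C$ such that $|\rho(M(mK),\phi)|\le Cm$ for all $m\ge1$ and all $\phi$.*

**Theorem 3.2.** *Let $W$ be an $h$-filling and $\phi\colon\pi_1W\to\Gamma$ a homomorphism. Suppose that $\Gamma$ has a finite normal series with abelian quotients, each torsion-free or a $p$-group for one fixed prime $p$. Then $|\rho(\partial W,\phi)|\le4h$. If $\Gamma$ is PTFA, then also $\operatorname{rank}H_2(W;\mathbb Q\Gamma)\le2h$.*

*Proof.* Such a group is amenable and lies in Strebel's class $D(\mathbb Z/p)$ [CO, Lemma 6.8]. By [C2, Theorem 3.11], the second $L^2$-Betti number of $W$ over $\Gamma$ is at most $\dim H_2(W;\mathbb F_p)=2h$. Both signatures are therefore at most $2h$ in absolute value. For PTFA groups, this Betti number equals the rank [C1, §2]. ∎

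### 3.2 Companionship results

The next formula is [CHL2, Lemma 2.3] for PTFA groups. For groups with torsion, see [CO, §8] and [C2, §4].

**Theorem 3.3.** *Let $K$ be obtained from $K^\circ$ by inserting knots $J_i$ along the components of an infection link. Suppose that $\phi\colon\pi_1M(K)\to\Gamma$ has abelian image on each $E(J_i)$. Then $\phi$ induces a homomorphism $\phi^\circ$ on $\pi_1M(K^\circ)$, and*
$$\rho(M(K),\phi)=\rho(M(K^\circ),\phi^\circ)+\sum_i\rho_i.$$
*Here $\rho_i$ is an average of the Tristram–Levine signature of $J_i$. It is taken over the circle if the image of the meridian of $J_i$ has infinite order, and over the $e$th roots of unity if that image has order $e$.*

For a trefoil, the averages over the circle and over the cube roots of unity are both $\pm\frac43$, with sign depending on handedness.

**Theorem 3.4** ([CHL1, Lemma 6.4], [CHH, Proposition 3.3]). *Let $\eta$ be an infection link for $R$. If $R$ is $n$-solvable and $J$ is $(n-1)$-solvable, then $R(\eta,J)$ is $n$-solvable. The same holds with "positive" or "negative" in place of "solvable".*

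A sum of an even number of trefoils has Arf invariant zero and so is 0-solvable. A sum of right-handed trefoils is 0-positive, and a sum of left-handed trefoils is 0-negative [CHH, §3].

## 4 Properties of solvable covers

Throughout this section $p$ and $q$ are distinct primes, $d=pq$, and $S$ is the principal ideal domain of rational numbers with denominator prime to $d$. A *lattice* is a finitely generated free $S$-module.

We fix an $h$-filling $W$ of a knot whose rational Alexander module is annihilated by an integral polynomial $\Delta$ with first and last coefficients prime to $d$. Put $M=\partial W$ and $G=\pi_1W$, and let $\mu\in G$ be a meridian.

**Definition 4.1.** A *$k$-stage* consists of an epimorphism $\phi\colon G\to\Gamma=P\rtimes\langle t\rangle$, with $\phi(\mu)=t$ of infinite order, and a subgroup $N\subset P$, such that:

1. there is a series $P=P_1\supset\dots\supset P_{k+1}=1$, normal in $\Gamma$, in which each $P_i/P_{i+1}$ is isomorphic to a subgroup of a lattice;
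2. $N$ is nilpotent, normal in $\Gamma$, and of finite index in $P$.

The abelianization $G\to\mathbb Z$ is the 0-stage. In any $k$-stage, $\Gamma$ is PTFA, $\phi(G^{(k)})$ is abelian, and $\phi(G^{(k+1)})=1$. The group $N^{\rm ab}$ is filtered by quotients of subgroups of lattices, so $N^{\rm ab}\otimes S$ is a finitely generated $S$-module.

Put $D=[P:N]$ and $\Gamma^0=N\rtimes\langle t\rangle$. Let $W^0\to W$ be the $D$-fold cover corresponding to $\Gamma^0$. Its boundary $M^0$ may be disconnected.

### 4.1 The valuation ring

We attach a ring $\mathcal O\supset\mathbb Q\Gamma^0$ to each stage. For $k=0$ take $\mathcal O=\Lambda$.

For $k\ge1$, let $\mathfrak a$ be the augmentation ideal of $\mathbb QN$. Since $N$ is torsion-free nilpotent, $\bigcap_j\mathfrak a^j=0$ by the theorem of Jennings and Hartley [P, Chapter VI]. By Quillen's theorem [Q], $\bigoplus_j\mathfrak a^j/\mathfrak a^{j+1}$ is the enveloping algebra of a Lie algebra over $\mathbb Q$, and hence a domain.

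Filter $\mathbb Q\Gamma^0$ by the ideals $\bigoplus_i\mathfrak a^jt^i$. The associated graded ring is a skew Laurent polynomial ring over that domain, so it too is a domain. The filtration degree $v$ therefore satisfies $v(xy)=v(x)+v(y)$. It extends to a valuation on the Ore field of $\mathbb Q\Gamma^0$ by $v(xy^{-1})=v(x)-v(y)$. Set
$$\mathcal O=\{v\ge0\},\qquad\mathfrak m=\{v>0\}.$$

The involution preserves $v$. Every nonzero one-sided ideal of $\mathcal O$ is generated by an element of least valuation, so Lemma 2.1 applies to $\mathcal O$. A finitely generated $\mathcal O$-module $H$ is a sum of cyclic modules, whence $\bigcap_j\mathfrak m^jH=0$. Note also that $\mathfrak a\subset\mathfrak m$, and that nonzero elements of $\Lambda$ are units of $\mathcal O$. If $N=1$, then $\mathcal O=\mathbb Q(t)$ and $\mathfrak m=0$.

**Theorem 4.2.** *For a $k$-stage with $k\ge1$, let $I$ be the image of $H_1(M^0;\mathcal O)$ in $H_1(W^0;\mathcal O)$. Then*
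$$\dim_{\mathbb Q(t)}H_1(M^0;\mathbb Q(t))\le2\nu(I)+2hD.$$

*Proof.* Every component of $M^0$ contains a loop whose image $\gamma\in\Gamma^0$ has nonzero $t$-exponent. Then $\gamma-1$ is a unit of $\mathcal O$, so $H_0(M^0;\mathcal O)=0$. With $\Bbbk=\mathcal O/\mathfrak m$, the universal coefficient theorem gives
$$H_1(M^0;\Bbbk)=\Bbbk\otimes_{\mathcal O}H_1(M^0;\mathcal O).$$
The map $\mathbb Q\Gamma^0\to\Bbbk$ factors through the subfield $\mathbb Q(t)$. Consequently $\dim H_1(M^0;\mathbb Q(t))\le\nu(H_1(M^0;\mathcal O))$.

The rank of $H_2(W^0;\mathcal O)$ equals the rank of $H_2(W;\mathbb Q\Gamma)$ over $\mathbb Q\Gamma^0$. Restriction from $\mathbb Q\Gamma$ to $\mathbb Q\Gamma^0$ multiplies ranks by $D$. Indeed, this is clear for free modules, and torsion modules stay torsion because $\mathbb Q\Gamma/\mathbb Q\Gamma x$ has rank $D-D=0$ for $x\ne0$. By Theorem 3.2 the rank is at most $2hD$. Now apply Lemma 2.1 to $W^0$. ∎

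### 4.2 Passing to the next stage

Fix a $k$-stage with $k\ge0$. In this subsection a *loop* is a loop in $M$ representing an element of $G^{(k+1)}$. Each loop has $D$ closed lifts to $M^0$, and each lift defines a class in $H_1(W^0;\mathcal O)$ up to a unit. For a finite set $Y$ of loops, let $\langle Y\rangle$ be the submodule generated by all their lifts.

A *crossed homomorphism* from $G$ to a $\Gamma$-module $U$ is a map $\xi$ with $\xi(gg')=\xi(g)+\phi(g)\xi(g')$. Whether $\xi$ vanishes on a loop does not depend on how the loop is based.

**Lemma 4.3.** *Suppose that $\langle z\rangle\not\subset\langle Y\rangle$. Then there is a lattice $U$ with a $\Gamma$-action, on which $N$ acts nilpotently, and a crossed homomorphism $\xi\colon G\to U$ with $\xi(z)\ne0$ and $\xi(Y)=0$.*

*Proof.* Attach 2-cells to $W$ along $Y$, and let $X$ be a homotopy equivalent finite complex with one vertex. The map $\phi$ factors through $\pi_1X$, and the corresponding cover $X^0$ has $H_1(X^0;\mathcal O)=H_1(W^0;\mathcal O)/\langle Y\rangle$. Some lift of $z$ is nonzero in this module. It suffices to define $\xi$ on $\pi_1X$.

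First let $k=0$, and put $H=H_1(X;\Lambda)$. The class of $z$ is nonzero and is annihilated by $\Delta$, so it survives in $H/\Delta^jH$ for large $j$. Let $U$ be the image of $H_1(X;S[t^{\pm1}])$ in this quotient. Since the extreme coefficients of $\Delta$ are units in $S$, the module $U$ is a lattice. Set $\xi(g)=[g\mu^{-e}]$, where $\phi(g)=t^e$.

Now let $k\ge1$. Let $C_*$ be the cellular chain complex of the $\Gamma$-cover of $X$ with coefficients in $S$. Put $B=C_1/\partial C_2$, a finitely generated left $S\Gamma$-module. Lifting paths from the base point defines a crossed homomorphism $\xi_0\colon\pi_1X\to B$.

The module $H_1(X^0;\mathcal O)$ is contained in $H=\mathcal O\otimes_{S\Gamma^0}B$, and the lifts of $z$ are represented by the translates of $\xi_0(z)$. So some translate $u=\gamma\,\xi_0(z)$ is nonzero in $H$. Choose $j\ge1$ with $u\notin\mathfrak m^jH$.

Let $\mathfrak a_S$ be the augmentation ideal of $SN$, and put $B'=B/\mathfrak a_S^jB$. This is an $S\Gamma$-module, since $N$ is normal. It maps $S\Gamma^0$-linearly to $H/\mathfrak m^jH$, where nonzero elements of $S[t^{\pm1}]$ act invertibly. Hence $u$ is not $S[t^{\pm1}]$-torsion in $B'$.

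Each $\mathfrak a_S^i/\mathfrak a_S^{i+1}$ is a quotient of $(N^{\rm ab}\otimes S)^{\otimes i}$, and $N$ has finite index in $P$. Thus $SP/\mathfrak a_S^jSP$ is spanned over $S$ by finitely many elements $\gamma_1,\dots,\gamma_l\in P$. As $\Gamma=\langle t\rangle P$, it follows that $B'$ is finitely generated over $S[t^{\pm1}]$.

Since $u$ is not torsion, we can choose $i$ so that the $t$-equivariant map
$$\lambda\colon B'\to(B'\otimes\mathbb Q)/(t-1)^i(B'\otimes\mathbb Q)$$
has $\lambda(u)\ne0$. Its image is a lattice. Consider
$$B'\to\lambda(B')^l,\qquad x\mapsto(\lambda(\gamma_1x),\dots,\lambda(\gamma_lx)).$$
The kernel consists of those $x$ with $\lambda(Px)=0$, or equivalently with $\lambda(\Gamma x)=0$. It is therefore an $S\Gamma$-submodule, and it does not contain $u$.

The quotient $U$ of $B'$ by this kernel embeds in a lattice, so it is a lattice, and it is annihilated by $\mathfrak a_S^j$. Let $\xi$ be the composite of $\xi_0$ with $B\to U$. ∎

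**Theorem 4.4.** *Let $Y$ and $Z$ be finite sets of loops, and let $Z'\subset Z$ be minimal with $\langle Y\cup Z'\rangle=\langle Y\cup Z\rangle$. Then there is a $(k+1)$-stage $(\phi_+,P_+,N_+)$ such that $\phi_+(Y)=1$ and every member of $Z'$ has order exactly $d$ in $P_+/N_+$.*

*Proof.* Write $Z'=\{z_1,\dots,z_s\}$. By minimality and Lemma 4.3, there are crossed homomorphisms $\xi_i\colon G\to U_i$ with $\xi_i(z_i)\ne0$ that vanish on $Y$ and on the other $z_j$. Put $U=\bigoplus U_i$ and $\xi=(\xi_i)$. Let $\Gamma_+$ be the image of the homomorphism
$$\phi_+=(\xi,\phi)\colon G\to U\rtimes\Gamma,$$
and let $P_+=\Gamma_+\cap(U\rtimes P)$. Then $\Gamma_+=P_+\rtimes\langle\phi_+(\mu)\rangle$ and $\phi_+(Y)=1$. The groups $\Gamma_+\cap(U\rtimes P_i)$, followed by the trivial group, form the required series.

Write $\xi_i(z_i)=p^\alpha q^\beta u_i$ with $u_i$ divisible by neither $p$ nor $q$ in $U_i$, and set $e_i=p^{\alpha+1}q^{\beta+1}$. Then $\xi_i(z_i)$ has order $d$ in $U_i/e_iU_i$.

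The group $\Gamma_+$ acts affinely on the finite set $\bigoplus U_i/e_iU_i$. Let $N_+$ be the intersection of the kernel of this action with $U\rtimes N$. It is normal in $\Gamma_+$ and has finite index in $P_+$. It is nilpotent because $U\rtimes N$ is. Finally, $\phi_+(z_i)$ lies in $U$ and acts as a translation of order $d$, so its order in $P_+/N_+$ is $d$. ∎

## 5 Construction of examples

### 5.1 The starting knots

Let $Q$ be an $\ell\times\ell$ integer matrix, and write $\mathbf 1$ for the identity matrix. Begin with an unknotted genus $\ell$ surface, presented as a disk with bands having cores $x_1,\dots,x_\ell,y_1,\dots,y_\ell$. By changing crossings between $x$-bands and $y$-bands only, arrange that the Seifert matrix is
$$\begin{pmatrix}0&Q\\Q^T-\mathbf 1&0\end{pmatrix}.$$
Call the boundary $R_Q$. The curves $x_i$ still form a 0-framed unlink, and so do the $y_i$. The meridians of the bands form an infection link, and infection along one of them ties a knot in that band. We need three facts.

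**(A)** Suppose knots are tied in some bands, leaving $r$ of the $x$-bands, or $r$ of the $y$-bands, untied. The resulting knot has genus at most $\ell$ and smooth 4-ball genus at most $\ell-r$. To see this, surger the surface along disjoint disks in $B^4$ bounded by the $r$ untied cores. In particular $R_Q$ is smoothly slice.

**(B)** Whether or not knots are tied in the bands, the band meridians normally generate the commutator subgroup of the knot group. Indeed, they normally generate the group of the complement of the surface, and the knot group is an HNN extension of that group.

**(C)** Suppose $Q$ and $Q-\mathbf 1$ are invertible over a field $\mathbb F$. The Alexander module over $\mathbb F$ is
$$\operatorname{coker}\big((t-1)Q+\mathbf 1\big)\oplus\operatorname{coker}\big((t-1)Q^T-t\mathbf 1\big)\cong\mathbb F^\ell\oplus\mathbb F^\ell.$$
The standard bases are the meridians of the $x$-bands and of the $y$-bands. The variable $t$ acts on the two summands by $\mathbf 1-Q^{-1}$ and $(\mathbf 1-(Q^T)^{-1})^{-1}$. Their submodules are therefore the subspaces invariant under $Q$ and $Q^T$, respectively.

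Let $\zeta$ be a primitive $d$th root of unity, where $d=pq$. Since $d$ is not a prime power, $1-\zeta$ is a unit in $\mathbb Z[\zeta]$. Take $Q$ to be the matrix of multiplication by $(1-\zeta)^{-1}$ on $\mathbb Z[\zeta]^j$. By (C), $t^d$ acts as the identity on $A(R_Q)$, whose dimension grows without bound with $j$. We call these knots *cyclotomic*.

### 5.2 Constructing $K$

Let $R$, $\eta$ and $n$ be as in Theorem 1.3, and fix $0<\kappa\le1$. Choose distinct primes $p,q$ not dividing the leading coefficient of $\Delta_R$.

We use cyclotomic knots $R_1,\dots,R_{n-1}$ and two further knots. The knot $J_+$ is a sum of an even number of right-handed trefoils, and $J_-$ is a sum of an even number of left-handed trefoils. Define:

- $K_{n-1}$, by tying $J_+$ in every $x$-band and $J_-$ in every $y$-band of $R_{n-1}$;
- $K_k$ for $1\le k<n-1$, by tying $K_{k+1}$ in every band of $R_k$;
- $J=K_1$ and $K=R(\eta,J)$.

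By (A), tying in only $J_-$, or only $J_+$, leaves $R_{n-1}$ smoothly slice. As in the $9_{46}$ example of [CHH, §3], Theorem 3.4 then shows that $K_{n-1}$ is both 1-positive and 1-negative. It is also 1-solvable. By induction, $J\in\mathcal F_{n-1}\cap\mathcal B_{n-1}$.

The manifold $M(mK)$ contains nested knot exteriors. Those of *level $k$*, for $1\le k<n$, are the copies of $E(K_k)$. Those of *level $n$* are the copies of $E(J_\pm)$. Let $Z_k$ be the set of meridians of the level $k$ exteriors, one for each exterior.

Each such meridian is null-homologous in the exterior of the preceding level, or in $M(mK)$ when $k=1$. It also normally generates the group of its own exterior. So the group of a level $k$ exterior maps into $\pi_1(M(mK))^{(k)}$.

Let $K^{[k]}$ be the knot obtained from $K$ by replacing all level $k$ companions with the unknot. It depends only on $R$, $\eta$ and $R_1,\dots,R_{k-1}$. We can therefore make the following choices in order.

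For $k=1,\dots,n-1$, let $r_k\ge1$ be the number of elements in a finite generating set for the group of $K^{[k]}$. Choose $R_k$ so that
$$\beta_k:=\dim A(R_k)\ge 2d(r_k+1)/\kappa.\tag{5.1}$$

Next, let $C$ be the constant of Theorem 3.1 for $K^{[n]}$, and let $T$ be the number of level $n$ exteriors in $M(K)$. Write $\rho_\pm$ for the absolute value of the average signature of $J_\pm$ over the circle. Choose $J_+$ and then $J_-$ so that
$$\rho_+\ge2(C+4)/\kappa,\qquad\rho_-\ge2(C+4+T\rho_+)/\kappa.\tag{5.2}$$

### 5.3 Fillings of $mK$

**Theorem 5.1.** *For every $m\ge1$ and every $h$-filling $W$ of $mK$, the image $I(W)$ of $A(mK)$ in $H_1(W;\Lambda)$ satisfies $\nu(I(W))\le\kappa(m+h)$.*

*Proof.* Put $w=m+h$ and $M=M(mK)$. The module $A(mK)\cong A(R)^m$ is annihilated by $\Delta_R$, so Section 4 applies. We prove the following by downward induction on $k$, for $0\le k\le n-1$.

> $(*_k)$ For every $k$-stage, there is a subset $Z'\subset Z_{k+1}$ with $\langle Z'\rangle=\langle Z_{k+1}\rangle$ and $|Z'|\le\kappa w$.

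Since $Z_1$ generates $A(mK)$, the statement $(*_0)$ implies the theorem.

*Proof of $(*_{n-1})$.* Fix an $(n-1)$-stage. Split $Z_n$ into the meridians $Z_+$ and $Z_-$ of the copies of $E(J_+)$ and $E(J_-)$. Choose $Z'_-\subset Z_-$ minimal with $\langle Z'_-\rangle=\langle Z_-\rangle$. Choose $Z'_+\subset Z_+$ minimal with $\langle Z_-\cup Z'_+\rangle=\langle Z_n\rangle$. Then $Z'_-\cup Z'_+$ spans $\langle Z_n\rangle$.

Under any $n$-stage, each level $n$ exterior has abelian image, and its meridian maps to $1$ or to an element of infinite order. The level $n$ curves form an infection link for $mK^{[n]}$, because the infections at each level take place in disjoint balls. So Theorem 3.3 applies. By Theorems 3.1 and 3.2, the sum of the contributions of the level $n$ companions has absolute value at most $4h+Cm$.

Theorem 4.4 provides an $n$-stage that kills $Z_-$ and kills no member of $Z'_+$. It provides another that kills no member of $Z'_-$. These give, respectively,
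$$|Z'_+|\,\rho_+\le4h+Cm,\qquad |Z'_-|\,\rho_-\le4h+Cm+Tm\rho_+.$$
By (5.2), each of $|Z'_\pm|$ is at most $\kappa w/2$. This proves $(*_{n-1})$.

*Proof that $(*_k)$ implies $(*_{k-1})$, for $1\le k\le n-1$.* Fix a $(k-1)$-stage, and let $s$ be the size of a minimal subset of $Z_k$ spanning $\langle Z_k\rangle$. By Theorem 4.4 there is a $k$-stage in which $s$ level $k$ meridians have order $d$ in $P/N$. From now on $D$, $M^0$, $\mathcal O$ and $\langle\ \rangle$ refer to this $k$-stage. We estimate both sides of the inequality in Theorem 4.2.

Let $E$ be one of these $s$ exteriors. Its group has abelian image in $\Gamma$, generated by its meridian. The group $P$ acts on the cosets of $\Gamma^0$ with every stabilizer equal to $N$. So the preimage of $E$ in $M^0$ consists of $D/d$ copies of the $d$-fold cyclic cover $E_d$, and the coefficient system $\mathbb Q(t)$ is trivial on each.

Since $t^d$ acts as the identity on $A(K_k)\cong A(R_k)$, we have $b_1(E_d)=\beta_k+1$. The map $H_1(E_d)\to H_1(E_d,\partial E_d)$ thus has rank $\beta_k$. By excision, the direct sum of these maps over all $sD/d$ disjoint copies factors through $H_1(M^0;\mathbb Q(t))$. Therefore
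$$\dim H_1(M^0;\mathbb Q(t))\ge s\beta_kD/d.\tag{5.3}$$

Now let $I$ be the image of $H_1(M^0;\mathcal O)$ in $H_1(W^0;\mathcal O)$. By $(*_k)$, its submodule $\langle Z_{k+1}\rangle$ is generated by at most $\kappa wD\le wD$ elements.

Let $\widehat M$ be $M$ with 2-cells attached along $Z_{k+1}$. The module $I/\langle Z_{k+1}\rangle$ is a quotient of $H_1(\widehat M^0;\mathcal O)$, where $\widehat M^0$ is the corresponding $D$-fold cover. By (B), attaching these cells abelianizes the group of every level $k$ exterior. Hence $\pi_1\widehat M\cong\pi_1M(mK^{[k]})$, and this group is generated by $mr_k$ elements. It follows that $H_1(\widehat M^0;\mathcal O)$ is a subquotient of $\mathcal O^{mr_kD}$. Thus
$$\nu(I)\le(mr_k+w)D.\tag{5.4}$$

Substituting (5.3) and (5.4) in Theorem 4.2 and cancelling $D$ gives
$$s\beta_k/d\le2(mr_k+w+h)\le2(r_k+1)w.$$
By (5.1), $s\le\kappa w$. This completes the induction. ∎

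### 5.4 The genera of the examples

*Proof of Theorem 1.3.* Put $\delta=\deg\Delta_R=\dim A(R)$. We have $\nu(A(mK))=m\,\nu(A(R))$ and $\dim A(mK)=m\delta$. Also $\dim I(W)\le\delta\,\nu(I(W))$, since $\Delta_R$ annihilates $I(W)$. Theorems 2.2 and 5.1 give
$$m\,\nu(A(R))\le2\kappa\big(m+g_4(mK)\big)+2g_4(mK),$$
$$m\delta\le2\delta\kappa\big(m+g_c(mK)\big)+2g_c(mK).$$
The stated bounds follow when $\kappa$ is sufficiently small, independently of $m$. ∎

For the remaining proofs, $Q$ will be a $b\times b$ block sum of $a$ companion matrices. We let $\eta$ consist of the meridians of the first $x$-band and the first $y$-band of each block. By (A), for every knot $J$ the satellite $K=R_Q(\eta,J)$ has
$$g_4(K)\le a\ \text{ smoothly},\qquad g(K)\le b.\tag{5.5}$$

The eigenspaces of a companion matrix are one-dimensional, and its first basis vector is cyclic. If the matrix is invertible, that vector is also cyclic for the transpose. Indeed, the transpose sends it to a nonzero multiple of the last basis vector, which is cyclic for the transpose. By (C), $\eta$ therefore generates the Alexander module over any field in which $Q$ and $Q-\mathbf 1$ are invertible.

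It suffices to treat $c=b$ in both theorems. Adding $c-b$ copies of the genus one ribbon knot $6_1$ then raises the genus to $c$ without changing the smooth concordance class.

*Proof of Theorem 1.1.* We may assume $n\ge2$ and $\epsilon<\frac12$. Take $a-1$ blocks with characteristic polynomial $(x-2)(x+1)$ and one with characteristic polynomial $(x-2)^{b-2a+2}$.

By (C), $A(R_Q)$ has dimension $2b$. The $\frac12$-eigenspace of $t$ has dimension $a$ in the first summand and $a-1$ in the second. So $\nu(A(R_Q))\ge2a-1$.

Choose $J$ by Theorem 1.3. Then $K\in\mathcal F_n\cap\mathcal B_n$ by Theorem 3.4, and the asserted bounds for $mK$ hold. For $m=1$ they give $g_4(K)>a-1$ and $g_c(K)>b-1$. Together with (5.5), this determines all three genera. ∎

*Proof of Theorem 1.2.* Take $a$ blocks whose characteristic polynomials are positive powers of $x-2$, of total degree $b$. We work over $\mathbb F_3$, where $2=\frac12$. By (C), the Alexander module $A$ has dimension $2b$, and the $2$-eigenspace of $t$ has dimension $2a$. So $\nu(A)\ge2a$.

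Let $C$ be the constant of Theorem 3.1 for $R_Q$. Let $J$ be a sum of $2r$ right-handed trefoils, with $8r/3>C+4b$. Then $K\in\mathcal F_1$.

Let $W$ be an $h$-filling of $K$ with $h\le b$, and consider the natural map
$$\phi\colon\pi_1W\to H_1(W;\mathbb F_3[t^{\pm1}])\rtimes\mathbb Z.$$
Each copy of $E(J)$ has image trivial or cyclic of order 3. If $I(W)\ne0$, then at least one has order 3, since their meridians generate $A$. Theorem 3.3 then gives $|\rho(M(K),\phi)|\ge8r/3-C>4h$, contrary to Theorem 3.2.

Hence $I(W)=0$. Theorem 2.2 now gives $g_4(K)\ge a$ and $g_c(K)\ge b$, and (5.5) finishes the proof. ∎

## 6 Remaining cases

For $n\ge2$ we do not know whether triples with $a\le b<2a-1$ occur in $\mathcal F_n$. The first open case asks for a 2-solvable knot with $g_4=g_c=2$.

Theorem 1.3 cannot supply one. By the symmetry of the Alexander module, and because $\Delta_R(\pm1)\ne0$, a genus $b$ knot $R$ has $\nu(A(R))\le b$. Theorem 1.2 avoids this limit by working modulo 3, whereas the induction in Section 5.3 needs the level one meridians to survive rationally.

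Cha, Miller and Powell also conjecture that the multiples of every non-torsion $n$-solvable knot have unbounded 4-ball genus [CMP]. Theorem 1.1 confirms this for examples at every depth, with linear growth. The general conjecture remains open.
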